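\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\previewname}{}
\newtheorem*{previewed}{\previewname}
\newenvironment{announce}[2]{\renewcommand{\previewname}{#1~\ref{#2}}\begin{previewed}}{\end{previewed}}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\setlist[enumerate]{label=(\arabic*)}

\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathcal X}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\ct}{\mathbin{\lrcorner}}
\DeclareMathOperator{\ord}{ord}
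\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\sgn}{sgn}

\title{The invariance principle and Majority is Stablest\\ on Grassmann graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\X$ be the Grassmann graph of $\ell$-dimensional subspaces of $\F_q^n$, with $q$ fixed and $\ell$, $n-\ell$ large. We prove an invariance principle for $\X$. A function of degree $d$ whose $L^2$-norm is at most $1$ on all zooms up to a large constant order is distributed, at the two ends of a random edge, almost like a polynomial of degree $d$ at two $1/q$-correlated Gaussian vectors. Such functions are therefore hypercontractive with the Gaussian constant, up to a small additive error. We deduce the Majority is Stablest theorem for $\X$: bounded functions with small influences obey Borell's noise stability bound, and majority attains it. In contrast with the Boolean cube, small influences alone do not imply invariance, and having nearly the same mean on all zooms does not imply Borell's bound. Both failures come from quadratic Gauss sums.
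\end{abstract}

\section{Introduction}

The Grassmann graph has as vertices the $\ell$-dimensional subspaces of $\F_q^n$, two of which are adjacent when they meet in dimension $\ell-1$. It replaces the noisy Boolean cube in the proof of the $2$-to-$2$ games theorem, whose last step was the theorem of Khot, Minzer and Safra that small pseudorandom sets in it expand almost perfectly \cite{DKKMS21,KMS23}. On the cube there are two basic tools for such questions. Hypercontractivity shows that small sets expand. The invariance principle of Mossel, O'Donnell and Oleszkiewicz \cite{MOO10} replaces bits by Gaussians, and so gives the \emph{exact} expansion profile of low-influence sets; this is the Majority is Stablest theorem. The first tool has been carried over to subspaces \cite{KMS23,EKL23,EKL24}. The second has reached the slice and the multislice \cite{FKMW18,BKLM21}, but to our knowledge no version of it was known for the Grassmann graph.

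Our main results (Theorems~\ref{thm:inv} and \ref{thm:mis}) supply it, for every $q$ and every degree, with no condition on the ratio $\ell/n$. The literal translation of the invariance principle is false, already in degree one (Theorem~\ref{thm:gauss}). The hypothesis which works is the globalness used for hypercontractivity, imposed up to a higher order. For \emph{bounded} functions it follows from small influences, and Majority is Stablest holds in its usual form. The proofs go through a limit, and give no explicit values for the order or for the influence threshold.

\subsection{The setting}

Fix a prime power $q$, and let $\F=\F_q$ and $V=\F^n$. Let $\X$ be the set of $\ell$-dimensional subspaces of $V$, with the uniform probability measure. Functions on $\X$ are real. A function has \textbf{degree} at most $d$ if it is a linear combination of the indicators $1[A\subseteq L]$ with $\dim A\le d$. Those which are also orthogonal to all functions of degree less than $d$ form the \textbf{level} $d$. We write $f^{=d}$ for the projection of $f$ to this level, and $f^{<d}=\sum_{e<d}f^{=e}$.

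A \textbf{random edge} $L\sim L'$ is obtained by choosing an $(\ell-1)$-dimensional subspace uniformly, and then $L,L'\in\X$ containing it, uniformly and independently. The event $L=L'$ has probability at most $q^{\ell-n}$. We denote the Markov operator of this walk by $T$.

For subspaces $A\le V$ and $\Lambda\le V^*$ with $\Lambda(A)=0$, the set
\[
Z=Z(A,\Lambda)=\{L\in\X:\ A\subseteq L\subseteq\Lambda^\perp\}
\]
is a \textbf{zoom} of \textbf{order} $\ord Z=\dim A+\dim\Lambda$. It is a Grassmannian of subspaces of $\Lambda^\perp/A$, and the norms and levels of a restriction $f|_Z$ are taken there.

\begin{definition*}[global norms and influences]
For $r\le\min(\ell,n-\ell)$ put
\[
\|f\|_{(r)}=\max_{\ord Z\le r}\bigl\|f|_Z\bigr\|_2,\qquad
\Inf_r(f)=\max_{d\le r}\ \max_{\ord Z\le r}\bigl\|(f^{=d}|_Z)^{<d}\bigr\|_2^2 .
\]
\end{definition*}

The second definition extends the usual one. On the cube, with $Z=\{x_i=\pm1\}$, the quantity $\|(f^{=d}|_Z)^{<d}\|_2^2$ is $\sum_{|S|=d,\,i\in S}\hat f(S)^2$, the influence of $i$ on the level $d$.

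Finally, $\Gamma_\rho(\mu,\mu')=\Pr[z\le t,\ z'\le t']$, where $z,z'$ are standard Gaussians with correlation $\rho$, and $\Pr[z\le t]=\mu$, $\Pr[z'\le t']=\mu'$.

\subsection{Main results}

The first theorem says that global functions of low degree are Gaussian polynomials.

\begin{announce}{Theorem}{thm:inv}[invariance principle]
For all $q$, $d$ and $\varepsilon>0$ there is $r$ with the following property. Let $\min(\ell,n-\ell)\ge r$, and let $g$ have degree at most $d$ and $\|g\|_{(r)}\le1$. Then there is a polynomial $G$ of degree at most $d$ such that the laws of
\[
\bigl(g(L),g(L')\bigr)\qquad\text{and}\qquad\bigl(G(z),G(z')\bigr)
\]
are within L\'evy--Prokhorov distance $\varepsilon$. Here $L\sim L'$ is a random edge, and $z,z'$ are $1/q$-correlated standard Gaussian vectors.
\end{announce}

Moments pass to the limit as well.

\begin{announce}{Corollary}{cor:hyp}[Gaussian hypercontractivity]
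For all $q$, $d$, $s\ge2$ and $\varepsilon>0$ there is $r$ such that, if $\min(\ell,n-\ell)\ge r$, every $g$ of degree at most $d$ satisfies
\[
\|g\|_s\le(s-1)^{d/2}\|g\|_2+\varepsilon\|g\|_{(r)} .
\]
\end{announce}

The main application concerns bounded functions of any degree.

\begin{announce}{Theorem}{thm:mis}[Majority is Stablest]
For all $q$ and $\varepsilon>0$ there are $r$ and $\tau>0$ with the following property. If $\min(\ell,n-\ell)\ge r$, $f,f'\colon\X\to[0,1]$ and $\Inf_r(f)\le\tau$, then
\[
\E_{L\sim L'}\bigl[f(L)f'(L')\bigr]\le\Gamma_{1/q}(\E f,\E f')+\varepsilon .
\]
\end{announce}

In particular, for fixed $\mu$, a set of density $\mu$ with small enough influences keeps at most a fraction $\Gamma_{1/q}(\mu,\mu)/\mu+\varepsilon\le\mu^{(q-1)/(q+1)}+\varepsilon$ of its edges. The function $\Gamma_{1/q}$ cannot be lowered at any point.

\begin{announce}{Theorem}{thm:maj}[sharpness]
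Let $\mu,\mu'\in(0,1)$, and let $\ell\to\infty$ with $n\ge2\ell$. There are $f,f'\colon\X\to\{0,1\}$ with $\E f\to\mu$, $\E f'\to\mu'$, $\Inf_r(f)+\Inf_r(f')\to0$ for every $r$, and $\langle Tf,f'\rangle\to\Gamma_{1/q}(\mu,\mu')$.
\end{announce}

For $\mu=1/2$ the example colors the projective points at random with two colors, and assigns to $L$ the majority color of its points. Our last theorem shows that two natural alternative hypotheses do not suffice.

\begin{announce}{Theorem}{thm:gauss}[Gauss sums]
Let $q$ be odd. Along a suitable sequence with $\min(\ell,n-\ell)\to\infty$ the following hold.
\begin{enumerate}
\item There are integer-valued functions $g$ of degree one with $\E g\to0$, $\|g\|_2\to1$, and $\Inf_r(g)\to0$ for every $r$.
\item If $q\ge7$, there are $f\colon\X\to[0,1]$ with $\max_{\ord Z\le r}|\E_Zf-\frac12|\to0$ for every $r$, and $\liminf\langle Tf,f\rangle>\Gamma_{1/q}(\frac12,\frac12)$.
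\end{enumerate}
\end{announce}

\subsection{Relation to previous work}

Ellis, Kindler and Lifshitz \cite{EKL23} and Evra, Kindler and Lifshitz \cite{EKL24} prove inequalities of the form $\|g\|_4^4\le q^{O(d^2)}\|g\|_{(d)}^2\|g\|_2^2$ on the bilinear scheme, which is an affine chart of $\X$; see \cite[Prop.~2.12]{FI26} for a version on $\X$. With zooms of order $d$ the exponent $d^2$ is necessary \cite{EKL23}. Corollary~\ref{cor:hyp} shows that it disappears when $\|g\|_{(r)}=O(\|g\|_2)$ for large $r$. For a set of density at most $\mu$ in all zooms, \cite{EKL23} bounds the fraction of edges kept by $q^{-\Omega(\sqrt{\log_q(1/\mu)})}$. Theorem~\ref{thm:mis} gives the exact answer, which is polynomial in $\mu$, under the stronger hypothesis of small influences. We do not improve their bound under their hypothesis.

Filmus, Li and Minzer \cite{FLM26} prove an FKN theorem on $\X$, and Filmus and Ihringer \cite{FI26} describe the Boolean functions of degree $d$. The first step of \cite{FI26} shows, by the density Hales--Jewett theorem, that these functions are nearly constant. This is also a special case of Theorem~\ref{thm:inv}, since a bounded Gaussian polynomial is constant. We borrow from \cite{FI26} the combination of a rank bound with Ramsey numbers used in Lemma~\ref{lem:slices}.

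On the biased cube an invariance principle holds under small generalized influences \cite{KLLM24}, and on the cube Borell's bound holds for functions whose mean is insensitive to restrictions \cite{Mos20}. Theorem~\ref{thm:gauss} shows that neither statement transfers to $\X$. The Majority is Stablest theorem for short codes \cite{BGH15} needs Reed--Muller codes whose degree grows with the accuracy, while $\X$ corresponds to degree two.

Our method is to write a function of degree $d$ as a sum of a kernel over $L^d$, so that moments become sums of integrals over linear configurations. We show that only the configurations which occur in Wick's formula survive. The others are controlled through Weyl operators, as in stabilizer testing \cite{GNW21}, and Lemma~\ref{lem:ds} is a statement of Darmois--Skitovich type; compare \cite{Cue20}. The passage from Wick's formula to Gaussian generators follows ideas known on Gaussian space: the fourth moment theorem \cite{NP05} and the decompositions of \cite{DS14,HMP24}.

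\subsection{Organization}

Section~\ref{sec:prelim} introduces kernels and Weyl operators. Section~\ref{sec:kernels} computes how kernels behave under restriction and multiplication. Section~\ref{sec:global} derives two finiteness properties of global kernels, and Section~\ref{sec:wick} turns them into a formula for fourth moments. Section~\ref{sec:limit} proves Theorems~\ref{thm:inv} and \ref{thm:mis} and Corollary~\ref{cor:hyp}. The examples are in Section~\ref{sec:examples}.

\section{Preliminaries}\label{sec:prelim}

\emph{Sequences.} We work with a sequence of Grassmannians in which $\min(\ell,n-\ell)\to\infty$, and omit its index. Limits are taken along a fixed nonprincipal ultrafilter, and ``bounded'' and $o(1)$ refer to these limits. Functions, kernels and zooms stand for sequences of such, with constant degree for kernels and constant order for zooms. A zoom is then again a sequence of Grassmannians of the same kind, so every result applies to it. One may choose the worst zoom at each index, so a statement about all zooms holds uniformly over those of a given order.

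\emph{Measures.} Give each point of $V$ the mass $q^{\ell-n}$ and each point of $V^*$ the mass $q^{-\ell}$; both masses tend to $0$. For an $\F$-space $E$, the spaces $E\otimes V\cong V^{\dim E}$ and $E^*\otimes V^*$ carry the product measures. Fix a nontrivial additive character $\chi$ of $\F$. The Fourier transform $\hat\psi(\lambda)=\int\psi(\xi)\chi(-\lambda(\xi))\,d\xi$ is unitary.

\emph{Kernels.} A \textbf{kernel} of degree $d$ is an element $\Psi\in L^2(V^d)$, where $V^d=\F^d\otimes V$. Put
\[
R\Psi(L)=\sum_{\xi\in L^d}\Psi(\xi).
\]
This has degree at most $d$, and $R\Psi\cdot R\Psi'=R(\Psi\otimes\Psi')$. The group $GL_d=GL_d(\F)$ acts on $V^d$, and $\Sym$ denotes the average over it. A kernel $\psi$ is \textbf{harmonic} if it is $GL_d$-invariant and, when $d\ge1$,
\[
\psi(0,\cdot)=0,\qquad\int\psi(\xi,\cdot)\,d\xi=0 .
\]
Such a kernel vanishes on linearly dependent tuples. It is the same thing as a function on $d$-dimensional subspaces with zero sum over those containing any given $(d-1)$-dimensional one. We write $\Psi^\circ$ for the orthogonal projection of $\Psi$ to the harmonic kernels. For $P\le Q\le\F^d$, the \textbf{reduction} $\Psi_{Q/P}$ is the kernel on $(Q/P)\otimes V$ given by
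\[
\Psi_{Q/P}(\eta)=\int_{P\otimes V}\Psi(\eta+\zeta)\,d\zeta\qquad(\eta\in Q\otimes V).
\]
An invariant kernel is harmonic exactly when all its reductions of smaller degree vanish.

\emph{Contractions and marginals.} Split the variables of $\psi$ into two groups. The \textbf{contraction} of $\psi$ with a kernel $u$ is $(\psi\ct u)(\eta)=\int\psi(\eta,\zeta)u(\zeta)\,d\zeta$. The operator $M\colon u\mapsto\psi\ct u$ has Hilbert--Schmidt norm $\|\psi\|$, and $\sigma=MM^*$ is the \textbf{marginal} of $\psi$ on the first group. Thus $\langle(X\otimes I)\psi,\psi\rangle=\tr(X\sigma)$.

\emph{Weyl operators.} For $w=(x,y)\in V^e\times V^{*e}$ define a unitary operator on $L^2(V^e)$ by
\[
W(w)\phi(\eta)=\chi\Bigl(\sum_iy_i(\eta_i)\Bigr)\phi(\eta+x).
\]
Up to scalars, $W$ is a representation. The $W(w)$ form an orthogonal basis of the space of operators, and $\int|\tr(XW(w))|^2\,dw=\|X\|_{HS}^2$. Applied in the second group of variables, this gives
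\begin{equation}\label{eq:marg}
\int\bigl|\langle W(w,w')\psi,\psi\rangle\bigr|^2dw'=\|M^*W(w)M\|_{HS}^2=\tr\bigl(\sigma W(w)\sigma W(w)^*\bigr)=:\omega_\sigma(w).
\end{equation}
The function $\omega_\sigma$ is nonnegative. It is also positive definite, being a diagonal coefficient of the action by conjugation on operators.

For a zoom $Z=Z(A,\Lambda)$ let $\Delta_Z^e=A^e\times\Lambda^e$. Since $\Lambda(A)=0$, the restriction of $W$ to this group is a true representation. We denote by $\Pi_\theta$ the projection to the eigenspace of a character $\theta$ of $\Delta^e_Z$, and write $\Pi_Z$ when $\theta$ is trivial.

Four classical results will be needed. Here $[k]=(q^k-1)/(q-1)$.

\begin{fact}\label{fact}
\begin{enumerate}
\item (\cite{Del76}) For $d\le\min(\ell,n-\ell)$, the map $R$ is a bijection from the real harmonic kernels of degree $d$ onto the level $d$. On this level $T$ acts by
\[
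t_d=q^d\,\frac{[\ell-d]\,[n-\ell+1-d]}{[\ell]\,[n-\ell+1]}
\]
(see also \cite[Thm.~6.14]{Lav26}, for a field). Thus $0\le t_d\le q^{-d}$ and $t_d\to q^{-d}$.
\item (Goursat) Subspaces $K\le E\oplus E'$ correspond bijectively to flags $P\le Q\le E$ and $P'\le Q'\le E'$ together with an isomorphism $\gamma\colon Q/P\to Q'/P'$; the subspace is the preimage in $Q\oplus Q'$ of the graph of $\gamma$.
\item (\cite{Loe75}) There are a probability space and an algebra homomorphism $g\mapsto[g]$, from the sequences of functions bounded in every $L^s$, $s<\infty$, to random variables on it, with $\E[g]=\lim\E g$. Moreover $[\varphi(g)]=\varphi([g])$ for bounded continuous $\varphi$.
\item (\cite{Bor85}, \cite[Ch.~11]{OD14}) Let $z,z'$ be $\rho$-correlated standard Gaussian vectors, $0\le\rho\le1$. For $[0,1]$-valued $F,F'$ we have $\E F(z)F'(z')\le\Gamma_\rho(\E F,\E F')$. For a polynomial $G$ of degree at most $d$ and $s\ge2$ we have $\|G(z)\|_s\le(s-1)^{d/2}\|G(z)\|_2$.
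\end{enumerate}
\end{fact}

By \emph{the kernel} of a function in the level $d$ we mean its harmonic kernel.

\section{The calculus of kernels}\label{sec:kernels}

\subsection{Moments and levels}

For $K\le\F^d$ put $I_K(\Psi)=\int_{K\otimes V}\Psi$.

\begin{lemma}\label{lem:moment}
There are scalars $\kappa_K=1+o(1)$, depending on $K\le\F^d$ only through $d$ and $\dim K$, such that $\E R\Psi=\sum_K\kappa_KI_K(\Psi)$ for all kernels $\Psi$ of degree $d$.
\end{lemma}

\begin{proof}
Let $K_0$ be the smallest subspace with $\xi\in K_0\otimes V$. Its dimension $s$ is the rank of the tuple $\xi$, so $\Pr[\xi\in L^d]=p_s:=\prod_{i<s}\frac{q^\ell-q^i}{q^n-q^i}$. By M\"obius inversion $p_{\dim K_0}=\sum_{K\supseteq K_0}c_K$, where
\[
c_K=\sum_{K'\supseteq K}\mu(K,K')\,p_{\dim K'}=(1+o(1))\,q^{(\ell-n)\dim K}.
\]
The last power of $q$ is the mass of a point of $K\otimes V$. Now multiply by $\Psi(\xi)$ and sum.
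\end{proof}

In the notation of Fact~\ref{fact}(2), for real kernels,
\begin{equation}\label{eq:goursat}
I_K(\Psi\otimes\Psi')=\bigl\langle\Psi_{Q/P},\ \Psi'_{Q'/P'}\circ\gamma\bigr\rangle .
\end{equation}
Summing over $\gamma$ gives
\begin{equation}\label{eq:inner}
\langle R\Psi,R\Psi'\rangle=\sum_e|GL_e|\sum_{\dim Q/P=\dim Q'/P'=e}(1+o(1))\bigl\langle\Sym\Psi_{Q/P},\Sym\Psi'_{Q'/P'}\bigr\rangle .
\end{equation}
If $\Psi'$ is harmonic, only its trivial reduction contributes. Hence $\|R\psi\|_2^2=(1+o(1))|GL_d|\,\|\psi\|^2$ for harmonic $\psi$ of degree $d$. Testing against all harmonic $\Psi'$ of degree $e$ shows moreover that
\begin{equation}\label{eq:level}
\text{the kernel of }(R\Psi)^{=e}\text{ is }\sum_{\dim Q/P=e}(1+o(1))\,(\Psi_{Q/P})^\circ .
\end{equation}
Throughout, the factors $1+o(1)$ are scalars which do not depend on the kernels.

\subsection{Restriction to a zoom}

Let $\psi$ be harmonic of degree $d=a+b+e$. For $\xi\in V^a$ and $\lambda\in V^{*b}$, the \textbf{slice} of order $a+b$ at $(\xi;\lambda)$ is the kernel of degree $e$
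\[
\psi[\xi;\lambda](\eta)=\int_{V^b}\psi(\xi,\zeta,\eta)\,\chi\Bigl(-\sum_j\lambda_j(\zeta_j)\Bigr)d\zeta .
\]
We have $\iint\|\psi[\xi;\lambda]\|^2\,d\xi\,d\lambda=\|\psi\|^2$. Let $N_k(\psi)$ be the largest norm of a slice of order $k$.

\begin{lemma}\label{lem:slicebasic}
The slice $\psi[\xi;\lambda]$ vanishes unless $\xi$ and $\lambda$ are bases of subspaces $U\le V$ and $\Theta\le V^*$ with $\Theta(U)=0$. In that case it depends only on $(U,\Theta)$, and it is fixed by $GL_e$ and by $W(w)$ for all $w\in U^e\times\Theta^e$.
\end{lemma}

\begin{proof}
Use the invariance under $GL_a\times GL_b\times GL_e$. It reduces a dependent tuple to one with $\xi_1=0$ or $\lambda_1=0$, where the slice vanishes by harmonicity. For $c\in\F$, the substitution $\zeta_j\mapsto\zeta_j+c\xi_i$ shows that the slice is unchanged on multiplication by $\chi(c\lambda_j(\xi_i))$, so a nonzero slice has $\lambda_j(\xi_i)=0$. The substitutions $\eta_k\mapsto\eta_k+c\xi_i$ and $\zeta_j\mapsto\zeta_j+c\eta_k$ give the last assertion.
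\end{proof}

We also write $\psi[U;\Theta]$ for this slice. For $Z=Z(A,\Lambda)$ and $0\le k\le d$ put
\[
S^k_Z\psi=\sum_{a+b=k}\binom ka_q\ \sum_{\xi\in A^a,\ \lambda\in\Lambda^b}\psi[\xi;\lambda].
\]

\begin{lemma}[restriction]\label{lem:restrict}
Let $\psi$ be real harmonic of degree $d$, and let $g=R\psi$.
\begin{enumerate}
\item $(g|_Z)^{=d-k}$ vanishes unless $0\le k\le\ord Z$, and its norm is $O(N_k(\psi))$, with a constant depending on $q$, $d$ and $\ord Z$.
\item $N_k(\psi)=O\bigl(\max_{\ord Z=k}\|(g|_Z)^{=d-k}\|_2\bigr)$, with a constant depending on $q$ and $d$.
\item If all the $N_k(\psi)$ are bounded, then
\[
\bigl\|g|_Z\bigr\|_2^2=\sum_{k=0}^d|GL_{d-k}|\binom dk_q^2\,\bigl|\Delta_Z^{d-k}\bigr|\,\bigl\|\Pi_ZS_Z^k\psi\bigr\|^2+o(1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For any kernel $\phi$ of degree $e$ define a kernel on $(\Lambda^\perp/A)^e$ by $\phi^Z(\eta)=\sum_{x\in A^e}\phi(\eta+x)$. Then $R\phi|_Z=R\phi^Z$. In the Grassmannian $Z$ a point of $\Lambda^\perp/A$ has mass $|\Lambda|q^{\ell-n}$, so
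\begin{equation}\label{eq:normZ}
\|\phi^Z\|^2=|\Delta^e_Z|\,\|\Pi_Z\phi\|^2 .
\end{equation}
Setting a variable of $\phi^Z$ to zero sums $\phi$ over $A$ in that variable. Integrating it out sums the partial Fourier transform of $\phi$ over $\Lambda$. Therefore, if $Q$ has codimension $a$ and $P$ has dimension $b$,
\begin{equation}\label{eq:redZ}
(\psi^Z)_{Q/P}=\sum_{\xi\in A^a,\ \lambda\in\Lambda^b}\psi[\xi;\lambda]^Z .
\end{equation}
This vanishes unless $a\le\dim A$ and $b\le\dim\Lambda$, and (1) follows from \eqref{eq:level}. There are $\binom dk_q\binom ka_q$ such flags, with $k=a+b$, and (3) follows from \eqref{eq:inner}.

For (2), take a nonzero slice $\phi=\psi[U;\Theta]$ of order $k$, and let $Z=Z(U,\Theta)$. By \eqref{eq:redZ}, the nonzero reductions of $\psi^Z$ of degree $d-k$ are positive integer multiples of $\phi^Z$, and those of smaller degree vanish. So $\phi^Z$ is harmonic. Since $\Pi_Z\phi=\phi$, we have $\|\phi^Z\|\ge\|\phi\|$, and \eqref{eq:level} gives (2).
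\end{proof}

\subsection{Products}

Let $\psi_i$ be harmonic on $E_i\otimes V$, for $i=1,2$. Call a flag $P\le Q\le E_1\oplus E_2$ \textbf{contracting} if there are decompositions $E_i=M_i\oplus F_i$ such that $P$ is the graph of an isomorphism $M_1\to M_2$ and $Q=P\oplus F_1\oplus F_2$.

\begin{lemma}[products]\label{lem:product}
Let $\Phi=(\psi_1\otimes\psi_2)_{Q/P}$. If the flag is contracting, then in suitable bases
\begin{equation}\label{eq:contr}
\Phi(\eta_1,\eta_2)=\int\psi_1(\eta_1,u)\,\psi_2(\eta_2,u)\,du,\qquad\text{so that}\quad\|\Phi\|\le\|\psi_1\|\,\|\psi_2\| .
\end{equation}
Otherwise either $\Phi=0$, or there are $a,b$ with $a+b\ge1$ such that
\begin{equation}\label{eq:prodbound}
\|\Phi\|^2\le\int_{V^a}\int_{V^{*b}}\|\psi_1[\xi;\lambda]\|^2\,\|\psi_2[\xi;\lambda]\|^2\,d\lambda\,d\xi .
\end{equation}
\end{lemma}

\begin{proof}
By harmonicity, $\Phi=0$ unless $P\cap E_i=0$ and $Q$ projects onto $E_i$, for both $i$. Assume this. Then $P$ is the graph of an isomorphism $M_1\to M_2$ between subspaces $M_i\le E_i$, and $Q$ identifies $E_1/F_1$ with $E_2/F_2$, where $F_i=Q\cap E_i$. As $P\le Q$, the isomorphism respects this identification, and carries $M_1\cap F_1$ onto $M_2\cap F_2$.

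Choose a basis of $M_1\cap F_1$, with $b$ elements, extend it to $M_1$, and transport it to $M_2$. Complete the images of the added vectors to a basis of the common quotient by $a$ more vectors, and lift these to both $E_i$. Finally extend the basis of $M_i\cap F_i$ to $F_i$. In the resulting coordinates
\[
\Phi(\xi,\zeta,\eta_1,\eta_2)=\iint\psi_1(\xi,\zeta+\zeta',\eta_1,u)\,\psi_2(\xi,\zeta',\eta_2,u)\,d\zeta'\,du,
\]
with $\xi\in V^a$ and $\zeta\in V^b$. The flag is contracting exactly when $a=b=0$. The Fourier transform of $\Phi$ in $\zeta$ is $\int\psi_1[\xi;\lambda](\eta_1,u)\,\psi_2[\xi;-\lambda](\eta_2,u)\,du$, and both bounds follow by Cauchy--Schwarz in $u$.
\end{proof}

\section{Global sequences}\label{sec:global}

A sequence $g$ of functions of bounded degree is \textbf{global} if
\[
\|g\|_*:=\sup_r\ \lim\|g\|_{(r)}<\infty .
\]
The point of the definition is that the bound does not depend on $r$. Let $\G$ be the space of global sequences. A \textbf{global kernel} is a real harmonic $\psi$ with $R\psi\in\G$. By Lemma~\ref{lem:restrict}(2) its slices are bounded.

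\subsection{Closure properties}

\begin{proposition}\label{prop:algebra}
$\G$ is an algebra, and $g\in\G$ implies $g^{=e}\in\G$.
\end{proposition}

\begin{proof}
Let $g,h$ have degree at most $d$. A random transvection of $V$ fixes $L$ with probability $o(1)$, and otherwise moves it to a uniform neighbor. So $T=(1+o(1))T_0+o(1)I$, where $T_0$ is the average of all transvections. These permute the zooms, whence $\|Tg\|_{(r)}\le(1+o(1))\|g\|_{(r)}$. Since
\[
g^{=e}=\prod_{i\le d,\ i\ne e}\frac{T-t_i}{t_e-t_i}\,g,
\]
we get $\|g^{=e}\|_{(r)}\le C\|g\|_{(r)}$ with $C=C(q,d)$.

Now apply \eqref{eq:inner} and Lemmas~\ref{lem:product} and \ref{lem:restrict}(2) to the product of a level of $g$ and a level of $h$. This gives $\|gh\|_2\le C'\|g\|_{(d)}\|h\|_2$ with $C'=C'(q,d)$, which is the known global hypercontractivity. A zoom of a zoom is a zoom, so the same inequality inside each zoom gives $\|gh\|_*\le C'\|g\|_*\|h\|_*$.
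\end{proof}

\begin{lemma}\label{lem:chars}
For every global kernel $\psi$ of degree $d$ there is a constant $C_\psi$ such that
\[
\lim\ |\Delta_Z^e|\,\|\Pi_\theta S^k_Z\psi\|^2\le C_\psi
\]
for all $k+e=d$, all zooms $Z$ of any order, and all characters $\theta$ of $\Delta^e_Z$.
\end{lemma}

\begin{proof}
For trivial $\theta$ this follows from Lemma~\ref{lem:restrict}(3). In general $\theta$ is given by $e$ linear functionals on $A$ and $e$ on $\Lambda$. Let $A'$ and $\Lambda'$ be their common kernels, and $Z'=Z(A',\Lambda')$. By Lemma~\ref{lem:slicebasic}, $\Pi_\theta\psi[U;\Theta]=0$ unless $U\le A'$ and $\Theta\le\Lambda'$. Hence $\Pi_\theta S^k_Z\psi=\Pi_\theta S^k_{Z'}\psi$. Since $\Pi_\theta\le\Pi_{Z'}$ and $|\Delta^e_Z|\le q^{2e^2}|\Delta^e_{Z'}|$, we are reduced to the trivial character of $\Delta^e_{Z'}$.
\end{proof}

\begin{corollary}\label{cor:contract}
If $\psi$ is global and $u$ is a real kernel of bounded norm, then $\psi\ct u$ is global.
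\end{corollary}

\begin{proof}
The kernel $\psi\ct u$ is harmonic, and its slices $\psi[\xi;\lambda]\ct u$ are bounded. Let $u$ have degree $j$, and let $k+e+j=d$. Summing over the characters $\theta$ of $\Delta_Z^{e+j}$ which are trivial on $\Delta^e_Z$,
\[
|\Delta^e_Z|\,\|\Pi_ZS^k_Z(\psi\ct u)\|^2\le\|u\|^2\,|\Delta_Z^e|\sum_\theta\|\Pi_\theta S^k_Z\psi\|^2\le C_\psi\|u\|^2+o(1).
\]
Lemma~\ref{lem:restrict}(3) completes the proof.
\end{proof}

\subsection{Large slices are rare}

\begin{lemma}\label{lem:slices}
If $\psi$ is global and $a+b\ge1$, then $\int_{V^a}\int_{V^{*b}}\|\psi[\xi;\lambda]\|^4\,d\lambda\,d\xi\to0$.
\end{lemma}

\begin{proof}
Put $k=a+b$ and $e=d-k$. We first show that every zoom $Z=Z(A,\Lambda)$ satisfies
\begin{equation}\label{eq:bessel}
\lim\sum_{U,\Theta}\|\psi[U;\Theta]\|^2\le q^{2kd}C_\psi,
\end{equation}
the sum being over $U\le A$ and $\Theta\le\Lambda$ with $\dim U+\dim\Theta=k$. Fix a character $\theta$ of $\Delta^e_Z$. For linear maps $s\colon A\to\F^k$ and $t\colon\Lambda\to\F^k$ let $Z'=Z(\ker s,\ker t)$, and put
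\[
v(s,t)=\Pi_\theta S^k_{Z'}\psi=\sum_{U,\Theta}m_{U,\Theta}\,1[s(U)=0,\ t(\Theta)=0]\ \Pi_\theta\psi[U;\Theta],
\]
where the $m_{U,\Theta}$ are positive integers. Lemma~\ref{lem:chars}, applied to $Z'$ and the restriction of $\theta$, gives $|\Delta^e_Z|\,\|v(s,t)\|^2\le q^{2ke}C_\psi+o(1)$. As a function of $(s,t)$, the indicator is $q^{-k^2}$ times the sum of the characters indexed by $U^k\times\Theta^k$. A character whose entries span $U$ and $\Theta$ occurs in no other term. By Parseval,
\[
|\Delta^e_Z|\sum_{U,\Theta}\|\Pi_\theta\psi[U;\Theta]\|^2\le q^{2k^2+2ke}C_\psi+o(1),
\]
and averaging over $\theta$ proves \eqref{eq:bessel}.

Fix $\varepsilon>0$. Let $H$ be the set of pairs $(U,\Theta)$ of dimensions $(a,b)$ with $\|\psi[U;\Theta]\|\ge\varepsilon$. Call two pairs \emph{compatible} if $\Theta(U')=\Theta'(U)=0$. Every member of $H$ is compatible with itself. Any $m$ pairwise compatible members span a zoom of order at most $mk$, so \eqref{eq:bessel} bounds $m$.

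If $a=0$ or $b=0$, all pairs are compatible and $|H|$ is bounded. Otherwise choose bases $(\xi;\lambda)$ for the members of $H$. Compatibility is then indicated by
\[
\prod_{i,j}\bigl(1-\lambda_j(\xi'_i)^{q-1}\bigr)\bigl(1-\lambda'_j(\xi_i)^{q-1}\bigr)\in\F,
\]
a polynomial of bounded degree in the $kn$ coordinates of $(\xi';\lambda')$. On a pairwise incompatible family these values form an identity matrix, so such a family has $n^{O(1)}$ members. The Erd\H os--Szekeres bound $\binom{m+N}{m}$ on Ramsey numbers gives $|H|\le n^{O(1)}$, while each point of $V^a\times V^{*b}$ now has mass at most $q^{-n}$.

In both cases the set where $\|\psi[\xi;\lambda]\|\ge\varepsilon$ has measure $o(1)$. The slices are bounded, so the integral is at most $\varepsilon^2\|\psi\|^2+o(1)$.
\end{proof}

\subsection{Marginals have few symmetries}

The next lemma is the step which excludes Gauss sums.

\begin{lemma}\label{lem:few}
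Let $\sigma$ be the marginal of a global kernel $\psi$ on $j$ of its variables. For every $\varepsilon>0$, the number of $w\in V^j\times V^{*j}$ with $\omega_\sigma(w)\ge\varepsilon$ is bounded.
\end{lemma}

\begin{proof}
We may assume $\|\psi\|\le1$. Let $Z$ be a zoom and $\theta$ a character of $\Delta^j_Z$. Summing Lemma~\ref{lem:chars}, with $k=0$, over the extensions of $\theta$ to $\Delta^d_Z$ gives $|\Delta^j_Z|\tr(\Pi_\theta\sigma)\le C_\psi+o(1)$. Therefore
\begin{equation}\label{eq:omega}
\sum_{w\in\Delta^j_Z}\omega_\sigma(w)=|\Delta^j_Z|\sum_\theta\tr\bigl((\Pi_\theta\sigma\Pi_\theta)^2\bigr)\le|\Delta^j_Z|\sum_\theta\bigl(\tr\Pi_\theta\sigma\bigr)^2\le C_\psi+o(1).
\end{equation}

For $w=(x,y)$ and $w'=(x',y')$ let $B(w,w')$ be the matrix $(y_s(x'_t))_{s,t}$. It is additive in each argument and takes boundedly many values. Suppose the lemma fails, and fix integers $m$ and $N$. Ramsey's theorem gives distinct $w_1,\dots,w_{mN}$ with $\omega_\sigma(w_i)\ge\varepsilon$, such that $B(w_i,w_k)$ equals a matrix $B_<$, $B_=$ or $B_>$ according as $i<k$, $i=k$ or $i>k$. Divide the indices into $m$ consecutive blocks of length $N$.

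Let $p$ be the characteristic of $\F$. For indices in one block consider
\[
u=w_{i_1}+\dots+w_{i_p}-w_{i_{p+1}}-\dots-w_{i_{2p}} .
\]
If the indices are distinct, then $B(u,u)=2pB_=-p(B_<+B_>)=0$. If $u$ and $u'$ come from different blocks, then $B(u,u')=0$, because the signs sum to zero.

Since $\omega_\sigma$ is positive definite, $\omega_\sigma(w)=\int\vartheta(w)\,d\nu(\vartheta)$ for a positive measure $\nu$ on the characters, of mass $\omega_\sigma(0)\le1$. For independent uniform indices in a block, H\"older's inequality gives
\[
\E\,\omega_\sigma(u)=\int\bigl|\E_i\vartheta(w_i)\bigr|^{2p}d\nu(\vartheta)\ge\bigl(\E_i\,\omega_\sigma(w_i)\bigr)^{2p}\ge\varepsilon^{2p}.
\]
The probability that an index repeats, or that $u$ lies in a given set of $m$ elements, is at most $(2p^2+m)/N$. So for large $N$ we can choose distinct $u_1,\dots,u_m$, one from each block, with $\omega_\sigma(u_i)\ge\varepsilon^{2p}/2$ and $B(u_i,u_k)=0$ for all $i,k$. Their components span a zoom $Z$ of order at most $2jm$ with all $u_i\in\Delta^j_Z$. For $m>2C_\psi\varepsilon^{-2p}$ this contradicts \eqref{eq:omega}.
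\end{proof}

\section{The four-point formula}\label{sec:wick}

For a kernel $\phi$ on $F\otimes V$ put $D_\phi(w)=|\langle W(w)\phi,\phi\rangle|^2$. This is the function $\omega_\sigma$ for the marginal on all the variables, so it is positive definite. A \textbf{pattern} is a group
\[
Y(G,H)=(G\otimes V)\times(H\otimes V^*),\qquad G\le F,\quad H\le F^*,
\]
with the product measure. It is \textbf{degenerate} if the pairing between $G$ and $H$ is not perfect.

\begin{lemma}\label{lem:pattern}
Let $\phi$ be global and $Y$ a pattern, and put $m(w)=\int_YD_\phi(w+w')\,dw'$. Then $m$ is uniformly bounded, and for every $\varepsilon>0$ it exceeds $\varepsilon$ on only boundedly many cosets of $Y$.
\end{lemma}

\begin{proof}
By positive definiteness $m(w)\le m(0)$. Choose a basis of $F$ adapted to both $G$ and $H^\perp$. Then $Y$ acts on $a$ of the variables by multiplications only, on $b$ by translations only, on $c$ by all Weyl operators, and trivially on the rest. The Fourier transform in the $b$ variables turns the translations into multiplications. By Plancherel and the orthogonality of the Weyl operators,
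\[
m(0)=\iint\|\sigma_{\xi,\lambda}\|_{HS}^2\,d\xi\,d\lambda\le\iint\|\phi[\xi;\lambda]\|^4\,d\xi\,d\lambda,
\]
where $\sigma_{\xi,\lambda}$ is the marginal of $\phi[\xi;\lambda]$ on the $c$ variables. If $Y$ is degenerate, then $a+b\ge1$, and $m(0)\to0$ by Lemma~\ref{lem:slices}. Otherwise $m(0)\le\|\phi\|^4$. In that case \eqref{eq:marg} identifies $m$ with $\omega_\sigma$, for the marginal $\sigma$ on the remaining variables, and Lemma~\ref{lem:few} applies.
\end{proof}

\begin{lemma}[two factorizations]\label{lem:ds}
Let $F=F_1\oplus F_2=F_3\oplus F_4$, and let $\phi_i$ be a global kernel on $F_i\otimes V$. Then $\langle\phi_1\otimes\phi_2,\phi_3\otimes\phi_4\rangle\to0$, unless $F$ is the direct sum of the four spaces $F_i\cap F_k$ with $i\in\{1,2\}$ and $k\in\{3,4\}$.
\end{lemma}

\begin{proof}
Let $\Phi=\phi_1\otimes\phi_2$, and let $\sigma$ be its marginal on $F_3$ in the second decomposition. The Weyl operators of this factor are those of $Y=Y(F_3,F_4^\perp)$, so
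\[
|\langle\Phi,\phi_3\otimes\phi_4\rangle|^4\le\|\phi_3\|^4\|\phi_4\|^4\,\|\sigma\|_{HS}^2,\qquad\|\sigma\|_{HS}^2=\int_YD_\Phi .
\]
Writing $w=(w_1,w_2)$ in the first decomposition, we have $D_\Phi(w)=D_{\phi_1}(w_1)D_{\phi_2}(w_2)$. Let $Y_i$ be the intersection of $Y$ with the $i$th factor, and $Y_i'$ its projection to that factor. Both are patterns for $F_i$. Let $m_i$ be the function of Lemma~\ref{lem:pattern} for $\phi_i$ and $Y_i$, and put $\bar Y=Y/(Y_1\times Y_2)$. Then
\[
\int_YD_\Phi=\int_{\bar Y}m_1(w_1)\,m_2(w_2)\,dw .
\]
Each projection $\bar Y\to Y_i'/Y_i$ is a measure-preserving isomorphism. Hence $\int_{\bar Y}m_2=\int_{Y_2'}D_{\phi_2}$ is bounded, and $m_1>\varepsilon$ at only boundedly many points of $\bar Y$.

If $\bar Y\ne0$, each of its points has mass $o(1)$. As $m_1m_2$ is bounded, the integral is then $O(\varepsilon)+o(1)$ for every $\varepsilon$, and tends to $0$. If $\bar Y=0$, then $F_3$ splits along $F_1\oplus F_2$, and $F_4^\perp$ splits along the dual decomposition. So $F_4$ splits too, which is the exceptional case.
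\end{proof}

A subspace $K\le E_1\oplus\dots\oplus E_4$ is a \textbf{pairing} if there are decompositions $E_i=\bigoplus_{k\ne i}E_{ik}$ such that $K$ is the direct sum, over $i<k$, of graphs of isomorphisms $E_{ik}\to E_{ki}$. These graphs are determined by $K$, being the spaces $K\cap(E_i\oplus E_k)$. Zero spaces are allowed throughout.

\begin{proposition}[the four-point formula]\label{prop:four}
Let $\psi_i$ be a global kernel on $E_i\otimes V$, for $1\le i\le4$. Then
\begin{equation}\label{eq:four}
\E\prod_{i=1}^4R\psi_i=\sum_{K\text{ a pairing}}I_K(\psi_1\otimes\dots\otimes\psi_4)+o(1),
\end{equation}
and each term of the sum is at most $\prod_i\|\psi_i\|$ in absolute value.
\end{proposition}

\begin{proof}
For any $K$, \eqref{eq:goursat} gives $I_K=\langle\Phi,\Phi'\circ\gamma\rangle$, where $\Phi=(\psi_1\otimes\psi_2)_{Q/P}$ and $\Phi'=(\psi_3\otimes\psi_4)_{Q'/P'}$. Both kernels are bounded, by Lemma~\ref{lem:product}. If $K$ is a pairing, both flags are contracting, and \eqref{eq:contr} gives the stated bound. By Lemma~\ref{lem:moment} it remains to show that $\lim I_K\ne0$ forces $K$ to be a pairing.

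By \eqref{eq:prodbound}, Cauchy--Schwarz and Lemma~\ref{lem:slices}, both flags must be contracting. Then $K$ is the direct sum of $P$, $P'$ and the graph of $\gamma\colon F_1\oplus F_2\to F_3\oplus F_4$. Let $u_1,u_2,\dots$ be a real orthonormal basis of singular vectors of $u\mapsto\psi_1\ct u$, in order of decreasing singular values. By \eqref{eq:contr},
\[
\Phi=\sum_s(\psi_1\ct u_s)\otimes(\psi_2\ct u_s),
\]
and the terms with $s>m$ have a sum of norm at most $m^{-1/2}\|\psi_1\|\,\|\psi_2\|$. The same holds for $\Phi'$. So some term of $\Phi$ and some term of $\Phi'\circ\gamma$ have an inner product with nonzero limit. Their factors are global, by Corollary~\ref{cor:contract}. By Lemma~\ref{lem:ds}, $\gamma$ is a direct sum of four isomorphisms between subspaces of the $F_i$, and $K$ is a pairing.
\end{proof}

\section{The Gaussian limit}\label{sec:limit}

\subsection{Primitive elements}

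By Proposition~\ref{prop:algebra}, every $g\in\G$ is bounded in all $L^s$, and so defines a random variable $[g]$. Let $\HH_d$ be the $L^2$-closure of the set of $[g]$ with $g\in\G$ in the level $d$. These spaces are mutually orthogonal. Let $\HH_{\le d}=\bigoplus_{e\le d}\HH_e$ and $\HH=\bigcup_d\HH_{\le d}$.

Proposition~\ref{prop:four} gives $\|[g]\|_4\le C(q,d)\|[g]\|_2$ for all $g\in\G$ of degree at most $d$. Applying this to the powers of $g$, we see that all the $L^s$-norms with $2\le s<\infty$ are equivalent on $\HH_{\le d}$. Hence $\HH$ is an algebra, and multiplication $\HH_{\le d}\times\HH_{\le e}\to\HH_{\le d+e}$ is continuous.

Every element of $\HH_d$ has a kernel in the Hilbert space ultraproduct of the spaces of harmonic kernels, that is, a bounded sequence of kernels defined up to $o(1)$. By continuity, \eqref{eq:four} holds in the limit for these kernels, and their contractions with bounded real kernels are again kernels of elements of $\HH$.

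For $d\ge1$, call an element of $\HH_d$ \textbf{primitive} if it is orthogonal to $\HH_j\cdot\HH_{d-j}$ for all $0<j<d$. Let $\mathcal P_d$ be the space of these elements.

\begin{lemma}\label{lem:prim}
Let $\phi$ be the kernel of $z\in\mathcal P_d$, and let $0<j<d$. Then the norm of the operator $u\mapsto\phi\ct u$ on $L^2(V^j)$ tends to $0$.
\end{lemma}

\begin{proof}
Let $s$ be this norm, and take real unit vectors $u,v$ with $\phi\ct u=sv$ and $\phi\ct v=su$. If $\lim s>0$, then $u$ and $v$ are the kernels of some $h\in\HH_j$ and $h'\in\HH_{d-j}$. Apply \eqref{eq:four} to $z,h,h',1$. Every pairing joins all the variables of $u$ and $v$ to those of $\phi$, and by invariance contributes $\lim s$. So $\E[zhh']>0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:gauss}
Every element of the algebraic direct sum $\mathcal P=\bigoplus_d\mathcal P_d$ is a centered Gaussian.
\end{proposition}

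\begin{proof}
Let $z\in\mathcal P_d$ have kernel $\phi$. Define a linear map $\partial_z\colon\HH\to\HH$ as follows. It vanishes on $\HH_e$ for $e<d$. For $e\ge d$ it maps $\HH_e$ to $\HH_{e-d}$, acting on kernels by
\[
\psi\longmapsto\frac{|GL_e|}{|GL_{e-d}|}\ \psi\ct\phi .
\]
We claim that for all $h_2,h_3,h_4\in\HH$,
\begin{equation}\label{eq:parts}
\E[z\,h_2h_3h_4]=\E[(\partial_zh_2)h_3h_4]+\E[h_2(\partial_zh_3)h_4]+\E[h_2h_3(\partial_zh_4)] .
\end{equation}
We may take each $h_i$ in one of the spaces $\HH_e$, with kernel $\psi_i$, and use \eqref{eq:four} with $\psi_1=\phi$. Suppose that a pairing has $0<\dim E_{1k}<d$ for some $k$, say $k=2$. Then the kernel \eqref{eq:contr} tends to $0$ by Lemma~\ref{lem:prim}, and the pairing contributes nothing. In every other pairing $E_1=E_{1k}$ for exactly one $k$.

A pairing with $k=2$ consists of an injection $E_1\to E_2$, a complement $E_2'$ to its image, and a pairing of $(0,E_2',E_3,E_4)$. The first two can be chosen in $|GL_e|/|GL_{e-d}|$ ways, where $e=\dim E_2$. By the invariance of $\psi_2$, each choice leaves the kernel $\psi_2\ct\phi$ on $E_2'\otimes V$. These pairings therefore sum to the first term of \eqref{eq:parts}. The cases $k=3,4$ are the same, and the claim follows.

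Taking $h_3=h_4=1$ gives $\E[zh]=\E[\partial_zh]$. Comparing \eqref{eq:parts} for $(h_2,h_3,h_4)$ and for $(h_2h_3,1,h_4)$ shows that
\[
\partial_z(h_2h_3)-(\partial_zh_2)h_3-h_2(\partial_zh_3)
\]
is orthogonal to $\HH$. It lies in $\HH$, so it vanishes, and $\partial_z$ is a derivation. For $z'\in\mathcal P_e$, the element $\partial_zz'$ is a constant: this is clear if $e\le d$, and for $e>d$ it is $0$ by Lemma~\ref{lem:prim}. Thus $\partial_zz'=\E[zz']$.

These three properties extend by linearity to all $z,z'\in\mathcal P$. They give $\E z=0$ and
\[
\E z^{k+1}=\E[\partial_zz^k]=k\,\E z^2\ \E z^{k-1},
\]
so $z$ has Gaussian moments, which determine its law.
\end{proof}

Choose an orthonormal basis in each $\mathcal P_d$. By Proposition~\ref{prop:gauss}, their union $(z_i)$ is a family of independent standard Gaussians. Give $z_i\in\mathcal P_d$ the \textbf{weight} $d_i=d$. Let $H_k$ be the monic Hermite polynomials; the weight of $\prod_iH_{k_i}(z_i)$ is $\sum_ik_id_i$.

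\begin{theorem}[the limit algebra]\label{thm:structure}
The products $\prod_iH_{k_i}(z_i)$ of weight $d$ form an orthogonal basis of $\HH_d$. In particular, the closure $\overline{\HH}$ consists of all square-integrable functions of $(z_i)$.
\end{theorem}

\begin{proof}
The products are orthogonal, and those of weight at most $d$ lie in $\HH_{\le d}$. So it suffices to show that they span a dense subspace of $\HH_{\le d}$. By the definition of $\mathcal P_d$, a dense subspace is spanned by $\mathcal P_d$, $\HH_{\le d-1}$ and the sets $\HH_j\cdot\HH_{d-j}$ with $0<j<d$. The assertion follows by induction on $d$ and the continuity of multiplication.
\end{proof}

Let $\pi_d$ be the orthogonal projection to $\HH_d$, and let $\mathcal T=\sum_dq^{-d}\pi_d$. By Theorem~\ref{thm:structure} and Mehler's formula, $\mathcal T$ acts on $\overline{\HH}$ as the Markov operator which replaces each $z_i$, independently, by a $q^{-d_i}$-correlated copy $z_i'$.

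\subsection{The invariance principle}

\begin{theorem}[invariance principle]\label{thm:inv}
For all $q$, $d$ and $\varepsilon>0$ there is $r$ with the following property. Let $\min(\ell,n-\ell)\ge r$, and let $g$ have degree at most $d$ and $\|g\|_{(r)}\le1$. Then there is a polynomial $G$ of degree at most $d$ such that the laws of $(g(L),g(L'))$ and $(G(z),G(z'))$ are within L\'evy--Prokhorov distance $\varepsilon$. Here $L\sim L'$ is a random edge, and $z,z'$ are $1/q$-correlated standard Gaussian vectors.
\end{theorem}

\begin{proof}
Otherwise take a counterexample for each $r$. They form a global sequence $g$, and $[g]\in\HH_{\le d}$. Let $\varphi,\varphi'$ be bounded and continuous. For $h\in\G$, Fact~\ref{fact}(1) gives
\[
\lim\langle Th,\varphi'(g)\rangle=\E\bigl[\mathcal T[h]\cdot\varphi'([g])\bigr].
\]
By Theorem~\ref{thm:structure}, $\varphi([g])\in\overline{\HH}$, so $\lim\|\varphi(g)-h\|_2$ can be made arbitrarily small with $h\in\G$. As $T$ and $\mathcal T$ are contractions, the identity holds with $\varphi(g)$ in place of $h$. Hence $(g(L),g(L'))$ converges in law to the pair of values of $[g]$ at $(z_i)$ and at $(z_i')$.

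Approximate $[g]$ in $L^2$ by a polynomial of weight at most $d$ in finitely many $z_i$. In it replace each $z_i$ by
\[
m^{-1/2}\sum_{s=1}^m\prod_{t=1}^{d_i}z_{i,s,t},
\]
with new independent standard Gaussians $z_{i,s,t}$. The result $G$ has degree at most $d$. When the new variables are $1/q$-correlated, the central limit theorem shows that these sums converge jointly to the pairs $(z_i,z'_i)$ as $m\to\infty$. So a single polynomial $G$ satisfies the conclusion for infinitely many of the counterexamples, which is absurd.
\end{proof}

\begin{corollary}[Gaussian hypercontractivity]\label{cor:hyp}
For all $q$, $d$, $s\ge2$ and $\varepsilon>0$ there is $r$ such that, if $\min(\ell,n-\ell)\ge r$, every $g$ of degree at most $d$ satisfies
$\|g\|_s\le(s-1)^{d/2}\|g\|_2+\varepsilon\|g\|_{(r)}$.
\end{corollary}

\begin{proof}
Otherwise take counterexamples with $\|g\|_{(r)}=1$ and $r\to\infty$. Their limit satisfies $\|[g]\|_s\ge(s-1)^{d/2}\|[g]\|_2+\varepsilon$. But by Theorem~\ref{thm:structure} it is a limit in $L^s$ of Gaussian polynomials of degree at most $d$. This contradicts Fact~\ref{fact}(4).
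\end{proof}

\subsection{Noise stability}

\begin{theorem}[Majority is Stablest]\label{thm:mis}
For all $q$ and $\varepsilon>0$ there are $r$ and $\tau>0$ with the following property. If $\min(\ell,n-\ell)\ge r$, $f,f'\colon\X\to[0,1]$ and $\Inf_r(f)\le\tau$, then
$\langle Tf,f'\rangle\le\Gamma_{1/q}(\E f,\E f')+\varepsilon$.
\end{theorem}

\begin{proof}
Otherwise take counterexamples with $r\to\infty$ and $\tau\to0$. For every $d$ and every zoom $Z$, Lemma~\ref{lem:restrict}(1) gives
\begin{equation}\label{eq:levels}
(f|_Z)^{=d}=(f^{=d}|_Z)^{=d}+\sum_{k=1}^{\ord Z}(f^{=d+k}|_Z)^{=d}.
\end{equation}
The left side has norm at most $1$. The terms of the sum tend to $0$, and so does $(f^{=d}|_Z)^{<d}$. Hence $\|f^{=d}\|_*\le1$, and $f^{=d}$ is global. It has the same inner products as $f$ with all functions in the level $d$, so $[f^{=d}]=\pi_d[f]$.

Let $F$ and $F'$ be the conditional expectations of $[f]$ and $[f']$ given $(z_i)$. They take values in $[0,1]$, and they are the projections of $[f]$ and $[f']$ to $\overline{\HH}$. Since $0\le t_d\le q^{-d}$, we may pass to the limit term by term:
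\[
\lim\langle Tf,f'\rangle=\sum_dq^{-d}\lim\langle f^{=d},f'\rangle=\langle\mathcal TF,F'\rangle .
\]
All weights are at least $1$, so $\mathcal T=\mathcal U\mathcal T_1$, where $\mathcal U$ and $\mathcal T_1$ are the Markov operators with correlations $1/q$ and $q^{1-d_i}$. The function $\mathcal T_1F$ takes values in $[0,1]$ and has mean $\lim\E f$. Borell's inequality extends to infinitely many variables by conditioning on finitely many, and gives
\[
\langle\mathcal U\mathcal T_1F,F'\rangle\le\Gamma_{1/q}(\lim\E f,\lim\E f').
\]
As $\Gamma_{1/q}$ is continuous, this contradicts the choice of $f$ and $f'$.
\end{proof}

\section{Majority and Gauss sums}\label{sec:examples}

Both examples start from a real kernel $\psi$ of degree one and bounded norm, invariant under $\F^\times$, such that $\sup|\psi|\to0$ and $\sup|\hat\psi|\to0$. The two reductions of $\psi^Z$ of degree zero are $\sum_A\psi$ and $\sum_\Lambda\hat\psi$. So by \eqref{eq:inner} and \eqref{eq:normZ}, the function $g=R\psi$ satisfies, on every zoom,
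\begin{equation}\label{eq:one}
\E_Zg\to0,\qquad\bigl\|g|_Z\bigr\|_2^2=(q-1)\sum_{w\in\Delta^1_Z}\langle W(w)\psi,\psi\rangle+o(1).
\end{equation}
The limits below do not depend on the ultrafilter, and are therefore ordinary limits.

\begin{theorem}[sharpness]\label{thm:maj}
Let $\mu,\mu'\in(0,1)$, and let $\ell\to\infty$ with $n\ge2\ell$. There are $f,f'\colon\X\to\{0,1\}$ with $\E f\to\mu$, $\E f'\to\mu'$, $\Inf_r(f)+\Inf_r(f')\to0$ for every $r$, and $\langle Tf,f'\rangle\to\Gamma_{1/q}(\mu,\mu')$.
\end{theorem}

\begin{proof}
Give the projective points independent random signs $s$, put $s(0)=0$, and let $\psi=((q-1)q^\ell)^{-1/2}s$. By the bounded differences inequality and a union bound, the signs can be chosen so that all the sums
\[
\sum_\xi s(\xi)\chi(y(\xi))\qquad\text{and}\qquad\sum_\xi s(\xi)s(\xi+x)\chi(y(\xi))\quad\bigl((x,y)\ne0\bigr)
\]
are $O(\sqrt{nq^n})$. Then $\sup|\hat\psi|=O(\sqrt n\,q^{(\ell-n)/2})\to0$, and \eqref{eq:one} gives $\E_Zg\to0$ and $\|g|_Z\|_2\to1$ for every zoom $Z$. Thus $g$ is global, and $[g]$ is a unit vector of $\HH_1=\mathcal P_1$. The same is true of each $g|_Z$.

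Let $f=1[g\le t]$ and $f'=1[g\le t']$, with the thresholds which define $\Gamma_{1/q}(\mu,\mu')$. The Gaussian law has no atoms, so $[f]=1[[g]\le t]$. The proof of Theorem~\ref{thm:inv} gives the limits of $\E f$, $\E f'$ and $\langle Tf,f'\rangle$.

It remains to bound the influences, say of $f$. Write $1_{(-\infty,t]}=\sum_dc_dH_d$. Approximating by partial sums, and applying Theorem~\ref{thm:structure} in $\X$ and in $Z$, we get in $L^2$
\[
f^{=d}=c_d\,(g^d)^{=d}+o(1),\qquad(f|_Z)^{=d}=c_d\,(g^d|_Z)^{=d}+o(1).
\]
By Lemma~\ref{lem:restrict}(1), the map $h\mapsto(h|_Z)^{=d}$ is bounded on the level $d$ and kills the lower levels. Hence $(f^{=d}|_Z)^{=d}=(f|_Z)^{=d}+o(1)$, and the sum over $k$ in \eqref{eq:levels} tends to $0$.

Let $\psi_j$ be the kernel of $f^{=j}$. We show that $N_k(\psi_{d+k})\to0$ by induction on $k\ge1$. If $\ord Z=k$, all the terms of that sum except the last tend to $0$, by induction and Lemma~\ref{lem:restrict}(1). So the last term does too, and Lemma~\ref{lem:restrict}(2) completes the induction. By Lemma~\ref{lem:restrict}(1) again, $\Inf_r(f)\to0$.
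\end{proof}

\begin{theorem}[Gauss sums]\label{thm:gauss}
Let $q$ be odd. Along a suitable sequence with $\min(\ell,n-\ell)\to\infty$ the following hold.
\begin{enumerate}
\item There are integer-valued functions $g$ of degree one with $\E g\to0$, $\|g\|_2\to1$, and $\Inf_r(g)\to0$ for every $r$.
\item If $q\ge7$, there are $f\colon\X\to[0,1]$ with $\max_{\ord Z\le r}|\E_Zf-\frac12|\to0$ for every $r$, and $\liminf\langle Tf,f\rangle>\Gamma_{1/q}(\frac12,\frac12)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\ell\to\infty$ through even values, with $n$ sufficiently large in terms of $\ell$. Let $\beta$ be a nondegenerate symmetric bilinear form on $V$, and put
\[
\psi(\xi)=\frac{q^{-\ell/2}}{q-1}\sum_{c\in\F^\times}\chi\bigl(c\,\beta(\xi,\xi)\bigr),\qquad g=R\psi .
\]

(1) The evaluation of quadratic Gauss sums gives $|\hat\psi|\le q^{(\ell-n)/2}$ and $\|\psi\|^2\to1/(q-1)$. By \eqref{eq:one}, $\E_Zg\to0$ on every zoom, and $\|g\|_2\to1$. The only influences of $g$ are the numbers $(\E_Zg-\E g)^2$, which tend to $0$. Suppose that $\beta|_L$ has rank $s$, and that its nondegenerate part has discriminant $\delta$. With $\eta$ the quadratic character, the same evaluation gives
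\begin{equation}\label{eq:gauss}
g(L)=\begin{cases}\eta\bigl((-1)^{s/2}\delta\bigr)\,q^{(\ell-s)/2},&s\text{ even},\\ 0,&s\text{ odd},\end{cases}
\end{equation}
which is an integer.

(2) Let $f=(1+\sgn g)/2$, and let $Z=Z(A,\Lambda)$ have order at most $r$. Up to an event of probability $o(1)$, a uniform $L\in Z$ is spanned by $A$ and by $\ell-\dim A$ independent uniform vectors $y_i\in\Lambda^\perp$. Condition on the functionals $\beta(y_i,\cdot)|_A$. After an invertible linear change of the $y_i$ which depends only on these functionals, the first $m=\ell-2r$ vectors are orthogonal to $A$. The $y_i$ are still independent, each uniform in a coset of $\Lambda^\perp\cap A^{\perp_\beta}$, where $\beta$ has rank at least $n-2r$. Every nontrivial character of their Gram matrix therefore has mean $O(q^{-n/2})$. So we may assume, with an error $o(1)$, that this matrix is uniform among symmetric matrices.

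Fix $i\le m$, and condition on $c=\beta(y_i,y_i)\ne0$. Splitting off $y_i$ writes $\beta|_L$ as an orthogonal sum $\langle c\rangle\perp\beta'$. The form $\beta'$ is independent of $c$: its block on the other $y_j$ is again uniform, and the entries involving $A$ are unchanged. By \eqref{eq:gauss}, $\sgn g$ is $\eta(c)$ times a function of $\beta'$. Thus
\[
\E\bigl[\sgn g\cdot1[\beta(y_i,y_i)\ne0]\bigr]=0\qquad(i\le m).
\]
The average of these $m$ independent indicators tends to $1-1/q$ in $L^2$. Hence $\E_Z\sgn g\to0$, that is, $\E_Zf\to\frac12$.

A uniform symmetric $\ell\times\ell$ matrix kills a given nonzero vector with probability $q^{-\ell}$, so it is singular with probability at most $1/(q-1)$. Consequently $\langle\sgn g,g\rangle=\E|g|\ge\frac56-o(1)$ for $q\ge7$, and so $\|f^{=1}\|_2\ge\frac5{12}-o(1)$. All the $t_d$ are nonnegative, whence
\[
\liminf\langle Tf,f\rangle\ge\frac14+\frac{25}{144\,q}>\frac14+\frac1{2\pi}\arcsin\frac1q=\Gamma_{1/q}\bigl(\tfrac12,\tfrac12\bigr).
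\]
The strict inequality holds because $\frac{25}{144}>0.17$, while $\frac q{2\pi}\arcsin\frac1q<0.16$ for $q\ge7$.
\end{proof}

\end{document}
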